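\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\w}{\omega}
\newcommand{\A}{\aleph}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sss}{\mathfrak s}
\newcommand{\K}{\mathcal K}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Locally compact, $\w_1$-compact spaces of weight or cardinality $\A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 54D45, 54D20. Secondary 03E17, 03E50, 54A35}

\begin{abstract}
Nyikos and Zdomskyy proved that if the P-Ideal Dichotomy holds and $\min\{\bb,\sss\}>\A_1$, then every locally compact, $\w_1$-compact space of weight $\A_1$ is a countable union of countably compact subspaces. We extend this to Lindel\"of degree $\A_1$, and we show that it cannot be taken to the next cardinal: there is a counterexample of weight $\A_2$ in ZFC. For spaces of cardinality $\A_1$ we remove the assumption on $\sss$, and the remaining assumption on $\bb$ is necessary.
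\medskip

The same authors asked for a counterexample of cardinality $\A_2$, and asked in particular what Martin's Axiom implies. The previous bound for the cardinality was $\bb$. We obtain a counterexample of cardinality $\A_2$ from Martin's Axiom, however large the continuum is, and another from $\square(\w_2)$. Whether ZFC alone gives one remains open.
\end{abstract}

\maketitle

\section{Introduction}

A space is {\it $\w_1$-compact} if it has no uncountable closed discrete subspace, and it is {\it $\sigma$-countably compact} if countably many countably compact subspaces cover it. The second property implies the first. This paper is about how small a locally compact space can be when the converse fails. For brevity, call a space {\it exotic} if it is locally compact and $\w_1$-compact but not $\sigma$-countably compact.
\medskip

Building on work of Eisworth and Nyikos \cite{EN}, Nyikos and Zdomskyy showed that the P-Ideal Dichotomy (PID) can rule out the smallest exotic spaces.

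\begin{thm}[{\cite[Theorem 2.7]{NZ}}]\label{nz}
If PID holds and $\min\{\bb,\sss\}>\A_1$, then no exotic space has weight $\A_1$.
\end{thm}

In the other direction, van Douwen's technique \cite{vD1} gives an exotic space of cardinality $\cc$. Nyikos lowered this bound as follows.

\begin{ex}[{Nyikos; see \cite[Example 1.4]{NZ}}]\label{nyikos}
There is an exotic space of cardinality $\bb$.
\end{ex}

Since $\bb$ can be arbitrarily large, this leaves a wide gap. Problem 1 of \cite{NZ} asks for the least cardinality of an exotic space, Problem 2 asks whether ZFC gives one of cardinality $\A_2$, and Problem 5 asks whether the least cardinality can equal $\bb$ when $\bb$ is large. Each is also asked for normal spaces. The discussion of Problem 5 singles out Martin's Axiom (MA), under which $\bb=\cc$.
\medskip

We begin by strengthening Theorem \ref{nz}.

\begin{thm}\label{one}
Assume PID and $\bb>\A_1$. Let $X$ be a locally compact, $\w_1$-compact space of Lindel\"of degree at most $\A_1$. Suppose that either
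\smallskip

\noindent $(i)$ $\sss>\A_1$, or
\smallskip

\noindent $(ii)$ all compact subspaces of $X$ are sequentially compact, as they are when $|X|<2^{\A_1}$.
\smallskip

\noindent Then $X$ is $\sigma$-countably compact.
\end{thm}

The next theorem shows that no consistent axiom can raise $\A_1$ to $\A_2$ in Theorem \ref{nz}. It settles the first question of Problem 2 when size is measured by weight, as it is in that theorem.

\begin{thm}\label{weight}
In ZFC, there is an exotic space of weight $\A_2$.
\end{thm}

Cardinality is harder to control, because a locally compact space with fewer than $\cc$ points has to be scattered. Our main construction converts the combinatorics behind Theorem \ref{weight} into a space with $\A_2$ points. Below, $\mathrm{PID}_{\A_1}$ is the restriction of PID to ideals on sets of size $\A_1$. A {\it maximal tower} is a $\subset^*$-decreasing transfinite sequence of infinite subsets of $\w$ with no infinite pseudo-intersection.

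\begin{thm}\label{card}
Each of the following implies that there is an exotic space of cardinality $\A_2$.
\smallskip

\noindent $(i)$ Martin's Axiom, with no restriction on $\cc$.
\smallskip

\noindent $(ii)$ $\square(\w_2)$.
\smallskip

\noindent $(iii)$ There is no maximal tower of length $\w_2$, and either $\mathrm{PID}_{\A_1}$ holds or no exotic space has weight $\A_1$.
\end{thm}

So the first question of Problem 5 has a negative answer under MA. Moreover, a model with no exotic space of cardinality $\A_2$ would require large cardinals. We have not been able to prove the conclusion of Theorem \ref{card} in ZFC, and we do not claim that our examples are normal.
\medskip

Section 2 proves Theorem \ref{one} and supplies a construction for Example \ref{nyikos}. Section 3 proves Theorems \ref{weight} and \ref{card}$(ii)$. Section 4 contains the main construction, and Section 5 collects the consequences for Problem 1 of \cite{NZ}.
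\medskip

All spaces are Hausdorff. ``Almost all'' means all but finitely many, and $\subset^*$, $=^*$ and $<^*$ allow finitely many exceptions. For $\bb$, $\sss$ and $\mathfrak t$ see \cite{vD}. Numbered references to \cite{NZ} follow its arXiv version. We often use the fact that a subset of a locally compact space is closed and discrete exactly when it meets each compact set in a finite set.

\section{The Lindel\"of degree $\A_1$ case}

An ideal $\mathcal I$ of countable subsets of a set $X$, containing the finite sets, is a {\it P-ideal} if any countably many of its members are almost contained in a single member. PID says that for each such ideal, either some uncountable set has all its countable subsets in $\mathcal I$, or $X$ is a countable union of sets that contain no infinite member of $\mathcal I$.
\medskip

Our first lemma isolates the part of \cite[Lemma 2.6]{NZ} that does not involve $\sss$.

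\begin{lemma}\label{seq}
Let $X$ be a regular space of weight $<\bb$, and let $Y\subset X$. Suppose that each sequence in $Y$ has a subsequence converging in $X$. Then the set $Y'\supset Y$ of all limits of sequences from $Y$ is sequentially compact.
\end{lemma}

\begin{proof}
Let $t_n=\lim_k y_{n,k}$ for $n\in\w$, where $y_{n,k}\in Y$. Fix a base of size $<\bb$. For each basic $V$ choose $h_V\in\w^\w$ so that $y_{n,k}\notin V$ whenever $t_n\notin\overline V$ and $k\ge h_V(n)$. Let $h$ eventually dominate every $h_V$. Along some infinite $A\subset\w$, the points $y_{n,h(n)}$ converge to a point $t\in Y'$. If $V$ is a basic neighborhood of $t$, then $t_n\in\overline V$ for almost all $n\in A$. By regularity, $\langle t_n:n\in A\rangle$ converges to $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Choose continuous functions $u_i:X\to[0,1]$ $(i<\w_1)$ with compact supports, whose cozero sets cover $X$. Their diagonal $u$ extends continuously to the one-point compactification of $X$, and only the added point goes to $0$. Hence $u$ is a perfect map onto a locally compact, $\w_1$-compact space $Z$ of weight at most $\A_1$. Perfect preimages of countably compact spaces are countably compact, so it suffices to show that $Z$ is $\sigma$-countably compact.
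\smallskip

Every compact subspace of $Z$ is sequentially compact. In case $(i)$ this holds for all compact spaces of weight $<\sss$, and in case $(ii)$ it holds because each compact subset of $Z$ is the image of a compact subset of $X$. [For the fact about $\sss$, and for the sequential compactness of compact spaces of size $<2^{\A_1}$, see \cite[Section 6]{vD}.]
\smallskip

As in \cite{EN,NZ}, the countable closed discrete subsets of $Z$ form a P-ideal. Indeed, fix a cover of $Z$ by $\A_1$ open sets $V$ with compact closures. Given countable closed discrete sets $A_n$, use $\bb>\A_1$ to find finite sets $F_n$ such that, for each $V$, we have $A_n\cap V\subset F_n$ for almost all $n$. Then $\bigcup_n(A_n\sm F_n)$ is closed and discrete.
\smallskip

The first alternative of PID would give an uncountable closed discrete set. So $Z=\bigcup_nY_n$, where every sequence in $Y_n$ has a subsequence inside a compact set, and hence a convergent subsequence. Now apply Lemma \ref{seq} to each $Y_n$.
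\end{proof}

If $|X|=\A_1$, this proof uses only $\mathrm{PID}_{\A_1}$.
\medskip

We will need Example \ref{nyikos} whenever $\bb\le\A_2$. Since \cite{NZ} does not contain its construction, we give one here. The result, and the idea of mapping onto a stationary, co-stationary set, are due to Nyikos, whose space is also normal.
\medskip

Call a space {\it filtered} if it is locally compact, zero-dimensional, of cardinality at most $\bb$, and the union of a nondecreasing $\bb$-sequence of open $\sigma$-compact sets. Clopen subspaces and countable topological sums of filtered spaces are filtered.

\begin{lemma}\label{plus}
Let $P$ be the topological sum of filtered spaces $P_k$ $(k\in\w)$. Then $P$ is an open subspace of a filtered space $P^+$ in which each $P_k$ is closed, $P^+\sm P$ is a copy of the ordinal space $\bb$, and every set meeting infinitely many $P_k$ has an accumulation point.
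\end{lemma}

\begin{proof}
Let $\langle O_k(\xi):\xi<\bb\rangle$ witness that $P_k$ is filtered. Write $O_k(\xi)=\bigcup_nV_k(\xi,n)$, where the sets $V_k(\xi,n)$ are compact, open and nondecreasing in $n$. Fix an unbounded, $<^*$-increasing sequence $\langle u_\xi:\xi<\bb\rangle$ of increasing functions. Such a sequence is unbounded on every infinite subset of $\w$.
\smallskip

Recursively choose $h_\xi\in\w^\w$, and put $W_\xi=\bigcup_kV_k(\xi,h_\xi(k))$, so that for each $\eta<\xi$,
\[
(W_\eta\cap P_k)\cup V_k(\eta,u_\xi(k))\subset W_\xi\quad\text{for almost all }k.
\]
This only asks $h_\xi$ to dominate fewer than $\bb$ functions. Put $W_{-1}=\emptyset$. In the disjoint union $P^+=P\cup\bb$, let the basic neighborhoods of $\xi$ be
\[
(\eta,\xi]\cup\bigl(W_\xi\sm(W_\eta\cup P_0\cup\dots\cup P_m)\bigr)\qquad(-1\le\eta<\xi,\ m\in\w).
\]
Any finitely many of the $W_\xi$ increase with $\xi$ on almost every $P_k$. It follows that this defines a zero-dimensional Hausdorff topology. It also follows that finitely many basic sets covering $[0,\xi]$ will cover $W_\xi\cap P_k$ for almost all $k$, so $[0,\xi]\cup W_\xi$ is compact. The sets $[0,\xi]\cup\bigcup_kO_k(\xi)$ show that $P^+$ is filtered.
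\smallskip

Finally, let $x_k\in P_k$ for $k$ in an infinite set $A$. There are $\eta<\bb$ and $v:A\to\w$ with $x_k\in V_k(\eta,v(k))$ for all $k\in A$. Choose $\xi>\eta$ such that $u_\xi(k)\ge v(k)$ for infinitely many $k\in A$. Then infinitely many $x_k$ lie in the compact set $[0,\xi]\cup W_\xi$.
\end{proof}

\begin{proof}[Construction for Example \ref{nyikos}]
Fix a stationary, co-stationary set $E$ of countable limit ordinals. We define filtered spaces $X_\delta$ $(\delta<\w_1)$, each clopen in all later ones. Let $X_0=\emptyset$ and $X_{\delta+1}=X_\delta$. For limit $\delta$, take $0=\delta_0<\delta_1<\cdots$ with supremum $\delta$, and let $P$ be the sum of the spaces $P_k=X_{\delta_{k+1}}\sm X_{\delta_k}$. Put $X_\delta=P^+$ if $\delta\in E$, and $X_\delta=P$ otherwise.
\smallskip

Let $X=\bigcup_\delta X_\delta$, with each $X_\delta$ open. Then $X$ is locally compact and $|X|=\bb$. The map $\pi(x)=\min\{\delta:x\in X_\delta\}$ is continuous and onto $E$, and its fibers are copies of $\bb$. Countably compact subsets of $E$ are closed in $\w_1$, hence countable. So $X$ is not $\sigma$-countably compact.
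\smallskip

Let $A\subset X$ be uncountable. If $A$ meets a fiber in an infinite set, it accumulates in that fiber. Otherwise $\pi[A]$ has a limit point $\delta\in E$, and $A$ accumulates in $X_\delta$ by Lemma \ref{plus}.
\end{proof}

The topological sum of an exotic space and a compact space is exotic. So if $\bb\le\A_2$, there is an exotic space whose weight and cardinality are both $\A_2$.

\section{A ZFC example of weight $\A_2$}

In this section $\kappa$ is a regular uncountable cardinal. The sets $K(\beta,n)$ below form a covering matrix of the kind studied by Viale \cite{V}.

\begin{defn}
A {\it transitive coloring} of $\kappa$ assigns a number $d(\alpha,\beta)\in\w$ to each pair $\alpha\le\beta<\kappa$, so that $d(\beta,\beta)=0$ and
\begin{equation}\tag{T}
d(\alpha,\gamma)\le\max\{d(\alpha,\beta),d(\beta,\gamma)\}\qquad(\alpha\le\beta\le\gamma).
\end{equation}
Put $K(\beta,n)=\{\alpha\le\beta:d(\alpha,\beta)\le n\}$. A subset of $\kappa$ is {\it thin} if it meets every $K(\beta,n)$ in a finite set. The coloring is {\it rich} if every cofinal subset of $\kappa$ has an infinite thin subset.
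\end{defn}

By (T), we have
\begin{equation}\tag{T$'$}
K(\alpha,n)\subset K(\beta,\max\{n,d(\alpha,\beta)\})\qquad(\alpha\le\beta).
\end{equation}

Given $d$, define $p_\alpha\in2^{\kappa\times\w}$ by letting $p_\alpha(\beta,n)=1$ if and only if $\alpha\in K(\beta,n)$. These points are distinct, since $\alpha$ is the least $\beta$ with $p_\alpha(\beta,0)=1$. Let $X(d)$ be the closure of $\{p_\alpha:\alpha<\kappa\}$, with the constant function $0$ removed. The sets
\[
U(\beta,n)=\{p\in X(d):p(\beta,n)=1\}
\]
are compact and open, and they cover $X(d)$. Since $U(\beta,n)$ is the closure of $\{p_\alpha:\alpha\in K(\beta,n)\}$, the inclusions (T$'$) hold with $U$ in place of $K$.

\begin{lemma}\label{Xd}
The space $X(d)$ is locally compact and has weight $\kappa$. It is $\w_1$-compact if $\kappa>\w_1$. It is not $\sigma$-countably compact if $d$ is rich.
\end{lemma}

\begin{proof}
The open $\sigma$-compact sets $\bigcup_nU(\beta,n)$ increase with $\beta$ and cover $X(d)$, and the $\beta$th one omits $p_{\beta+1}$. So the weight, which is at most $\kappa$, is exactly $\kappa$. Also, each set of fewer than $\kappa$ points lies in a $\sigma$-compact set, which gives the second assertion.
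\smallskip

If $X(d)=\bigcup_nY_n$, then some $Y_n$ contains $p_\alpha$ for cofinally many $\alpha$. If $d$ is rich, there is an infinite thin set $A$ of such $\alpha$. Then $\{p_\alpha:\alpha\in A\}$ meets each $U(\beta,m)$ in a finite set, so it is an infinite closed discrete subset of $Y_n$.
\end{proof}

A {\it $\kappa$-chain} is a $<^*$-increasing sequence $f=\langle f_\alpha:\alpha<\kappa\rangle$ of nondecreasing functions from $\w$ to $\w$. One exists whenever $\kappa\le\bb$. It defines the transitive coloring
\[
d_f(\alpha,\beta)=\min\{n:f_\alpha(k)\le f_\beta(k)\text{ for all }k\ge n\}.
\]
The next lemma does not require $f$ to be unbounded, and this is what frees our examples from $\bb$. Related arguments for gaps and towers appear in \cite{T2} and \cite{BC}.

\begin{lemma}\label{rich}
For every $\kappa$-chain $f$, the coloring $d_f$ is rich.
\end{lemma}

\begin{proof}
Let $Y\subset\kappa$ be cofinal.
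\smallskip

\noindent{\it Case 1. For some $k$, the set $\{f_\alpha(k):\alpha\in Y\}$ is infinite.} Choose distinct $\alpha_j\in Y$ with $f_{\alpha_j}(k)\ge j$. If $\alpha_j\in K(\beta,n)$ and $m=\max\{k,n\}$, then $j\le f_{\alpha_j}(m)\le f_\beta(m)$. So $\{\alpha_j:j\in\w\}$ is thin.
\smallskip

\noindent{\it Case 2. There is no such $k$.} For each $k$ choose $\alpha_k\in Y$ so that $f_{\alpha_k}(k)$ is as large as possible. Given $\beta$ and $n$, take $\alpha\in Y$ above $\beta$. For almost all $k$ we have $k\ge n$ and
\[
f_{\alpha_k}(k)\ge f_\alpha(k)>f_\beta(k),
\]
so $\alpha_k\notin K(\beta,n)$. Thus $\{\alpha_k:k\in\w\}$ is thin. It is infinite, because each $\gamma$ belongs to $K(\gamma,0)$ and so equals $\alpha_k$ for only finitely many $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight}]
The case $\bb=\A_1$ was handled at the end of Section 2. If $\bb\ge\A_2$, let $f$ be an $\w_2$-chain. By Lemmas \ref{Xd} and \ref{rich}, $X(d_f)$ is exotic and has weight $\A_2$.
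\end{proof}

This proof does not bound the cardinality of $X(d_f)$ by $\A_2$. We do get that bound from a coloring which satisfies a second triangle inequality,
\begin{equation}\tag{S}
d(\alpha,\beta)\le\max\{d(\alpha,\gamma),d(\beta,\gamma)\}\qquad(\alpha\le\beta\le\gamma).
\end{equation}
By results of Lambie-Hanson and L\"ucke \cite{LL} and Lambie-Hanson and Rinot \cite{LR}, $\square(\w_2)$ implies that there is a transitive coloring of $\w_2$ which satisfies (S) and is unbounded on the pairs from each cofinal set.

\begin{proof}[Proof of Theorem \ref{card}$(ii)$]
Let $d$ be such a coloring. We first show that $d$ is rich, following the pattern of Todor\v{c}evi\'c's proof that PID refutes $\square(\kappa)$ \cite{T2}.
\smallskip

Let $Y$ be cofinal. If $d(\cdot,\beta)$ were bounded on $Y\cap\beta$ for every $\beta$, one bound would work for cofinally many $\beta$, and by (S) it would bound $d$ on all pairs from $Y$. So there are $\beta$ and distinct $\alpha_j\in Y\cap\beta$ with $d(\alpha_j,\beta)\to\infty$. Suppose $\alpha_j\in K(\gamma,m)$. If $\gamma\le\beta$, then $d(\alpha_j,\beta)\le\max\{m,d(\gamma,\beta)\}$ by (T). If $\gamma>\beta$, then $d(\alpha_j,\beta)\le\max\{m,d(\beta,\gamma)\}$ by (S). Hence $\{\alpha_j:j\in\w\}$ is thin, and $X(d)$ is exotic by Lemma \ref{Xd}.
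\smallskip

It remains to count the points. Given $p\in X(d)$, let $n$ be least such that $p\in U(\beta,n)$ for some $\beta$, and fix such a $\beta$. Then $p$ is the limit of the $p_\alpha$ along an ultrafilter $\mathcal U$ on $K=K(\beta,n)$. Let $\delta$ be least with $K\cap\delta\in\mathcal U$.
\smallskip

By (S), $d\le n$ on all pairs from $K$. So by (T), $K\cap K(\gamma,m)$ is an initial segment of $K$ whenever $m\ge n$. For such $m$, therefore, $p(\gamma,m)=1$ if and only if $K\cap\delta\subset K(\gamma,m)$. For $m<n$ we have $p(\gamma,m)=0$. Thus $(\beta,n,\delta)$ determines $p$, and $|X(d)|=\A_2$.
\end{proof}

\section{An example of cardinality $\A_2$ under Martin's Axiom}

We now replace $X(d_f)$ by a space in which the sets $K(\beta,n)$ still guarantee $\w_1$-compactness, but only $\A_2$ limit points are used. This requires larger compact sets, and infinite thin sets may then acquire limit points. To keep the space from becoming $\sigma$-countably compact, we use uncountable sets that are thin below ordinals of cofinality $\w_1$. They come from the following statement.
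\medskip

\noindent{\bf (H)} {\it For every $\w_1$-chain $f$, the coloring $d_f$ has an uncountable thin set.}
\medskip

\begin{lemma}\label{H}
Each of the following implies {\rm (H)}.
\smallskip

\noindent $(a)$ $\mathrm{MA}(\A_1)$.
\smallskip

\noindent $(b)$ $\mathrm{PID}_{\A_1}$ and $\bb>\A_1$.
\smallskip

\noindent $(c)$ No exotic space has weight $\A_1$.
\end{lemma}

\begin{proof}
Borodulin-Nadzieja and Chodounsk\'y \cite[Section 4]{BC} proved the following from $(a)$, and also from $(b)$. If $\langle T_\alpha:\alpha<\w_1\rangle$ is a strictly $\subset^*$-increasing sequence of subsets of a countable set, then there is an uncountable $C\subset\w_1$ such that $\{\xi\in C\cap\alpha:T_\xi\sm T_\alpha\subset F\}$ is finite for each $\alpha\in C$ and each finite $F$.
\smallskip

Apply this to $T_\alpha=\{(k,l):l\le f_\alpha(k)\}$. If $\xi\in K(\alpha,m)$, then $T_\xi\sm T_\alpha\subset m\times(f_\alpha(m)+1)$, because $f_\xi$ is nondecreasing. So $C\cap K(\alpha,m)$ is finite for all $\alpha\in C$ and all $m$. By (T$'$), $C$ is thin.
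\smallskip

Now assume $(c)$. By Lemmas \ref{Xd} and \ref{rich}, $X(d_f)$ must have an uncountable closed discrete subset $Q$. Shrinking $Q$, we find a single $n$ and ordinals $\alpha_q$ with $q\in U(\alpha_q,n)$ for all $q\in Q$. If $\alpha_q\in K(\beta,m)$, then (T$'$) puts $q$ in the compact set $U(\beta,\max\{n,m\})$. So for each $\beta$ and $m$ this happens for only finitely many $q$. Hence $\{\alpha_q:q\in Q\}$ is uncountable and thin.
\end{proof}

Here is the main theorem of this section.

\begin{thm}\label{main}
Assume {\rm (H)} and $\bb>\A_2$, and assume that there is no maximal tower of length $\w_2$. Then there is an exotic space of cardinality $\A_2$.
\end{thm}

A space is {\it $\w$-bounded} if its countable subsets have compact closures. Juh\'asz, Nagy and Weiss \cite{JNW} constructed in ZFC a regular, locally countable, $\w$-bounded space $S$ of cardinality $\A_2$. We take its underlying set to be $\w_2$; its topology is unrelated to the order of $\w_2$.
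\medskip

Let $\K$ be the family of compact open subsets of $S$. Each point of $S$ has a countable compact neighborhood, so $\K$ is a base and consists of countable compact metrizable sets. Consequently, $|\K|=\A_2$, each member of $\K$ contains only countably many others, and every countable subset of $S$ lies in a member of $\K$.
\medskip

The following lemma is a form of Koszmider's theorem on coherent finite-to-one functions \cite{K}. We include its short proof.

\begin{lemma}\label{coh}
There are finite-to-one functions $e_x:x\to\w$ $(x\in\K)$ such that any two of them agree at almost all points of their common domain.
\end{lemma}

\begin{proof}
Proceed by recursion along a well-ordering of $\K$. At stage $x$, there are only countably many sets $x\cap y$ with $y$ earlier than $x$. Choose earlier sets $y_0,y_1,\dots$ (possibly finitely many) that realize all these intersections. On the piece $(x\cap y_i)\sm\bigcup_{j<i}y_j$ let $e_x=\max\{e_{y_i},i\}$. On the rest of $x$ let $e_x$ be any finite-to-one function. Then $e_x$ is finite-to-one.
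\smallskip

If $y$ is earlier than $x$, then $x\cap y$ is covered by finitely many pieces. On the part of $y$ in the $i$th piece, $e_x=^*e_{y_i}=^*e_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an $\w_2$-chain $f$, and write $d=d_f$. Let $\Sigma$ be the stationary set of ordinals below $\w_2$ of cofinality $\w_1$. For $\gamma\in\Sigma$, apply (H) to a cofinal $\w_1$-subsequence of $\langle f_\alpha:\alpha<\gamma\rangle$. By (T$'$), this gives an uncountable $C_\gamma\subset\gamma$ such that
\[
C_\gamma\cap K(\beta,n)\text{ is finite for all }\beta<\gamma\text{ and }n\in\w.
\]

\noindent{\it Step 1. Slowing down the functions $e_x$.} For $\gamma\in\Sigma$, $\beta<\gamma$ and $x\in\K$, define $h_{\gamma,\beta,x}\in\w^\w$ by
\[
h_{\gamma,\beta,x}(n)=\max\bigl(\{0\}\cup\{e_x(\alpha):\alpha\in x\cap C_\gamma\cap K(\beta,n)\}\bigr).
\]
There are at most $\A_2<\bb$ such functions, so one strictly increasing function $h$ eventually dominates them all. Put $g(m)=\min\{n:m\le h(n+1)\}$. Then $g$ is nondecreasing and unbounded.
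\smallskip

The function $d(\cdot,\beta)$ is finite-to-one on $x\cap C_\gamma\cap(\beta+1)$. So almost every $\alpha$ in this set satisfies $d(\alpha,\beta)\ge1$ and $e_x(\alpha)\le h(d(\alpha,\beta))$, and therefore $g(e_x(\alpha))<d(\alpha,\beta)$. The functions $g\circ e_x$ still satisfy Lemma \ref{coh}. Replacing each $e_x$ by $g\circ e_x$, we may assume that
\begin{equation}\tag{$*$}
e_x(\alpha)<d(\alpha,\beta)\ \text{ for almost all }\alpha\in x\cap C_\gamma\cap(\beta+1),
\end{equation}
whenever $x\in\K$ and $\beta<\gamma\in\Sigma$.
\medskip

\noindent{\it Step 2. The sets $T(x,\beta)$.} For $x\in\K$ and $\beta<\w_2$, let
\[
T(x,\beta)=\{\alpha\in x:\alpha\le\beta\text{ and }d(\alpha,\beta)\le e_x(\alpha)\},
\]
and let $T(x,-1)=\emptyset$. These sets have four properties.
\smallskip

\noindent (1) $T(x,\beta)\cap y=^*T(x\cap y,\beta)$ for all $x,y\in\K$.
\smallskip

\noindent (2) $T(x,\beta)\subset^*T(x,\beta')$ if $\beta\le\beta'$.
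\smallskip

\noindent (3) $x\cap K(\beta,n)\subset^*T(x,\beta)$ for all $n$.
\smallskip

\noindent (4) $C_\gamma\cap T(x,\beta)$ is finite if $\beta<\gamma\in\Sigma$.
\smallskip

Property (1) follows from Lemma \ref{coh}. For (2), almost all $\alpha\in T(x,\beta)$ satisfy $e_x(\alpha)\ge d(\beta,\beta')$, and these lie in $T(x,\beta')$ by (T). Property (3) holds because $e_x\ge n$ at almost all points of $x$. Property (4) restates $(*)$.
\medskip

\noindent{\it Step 3. The space.} Let $D$ be the set $\w_2$, and let $R$ be the product of $S$ with the ordinal space $\w_2$. We attach $R$ to $D$ in the manner of the Franklin--Rajagopalan spaces \cite{FR}. In the disjoint union $X=D\cup R$, the points of $D$ are isolated. The other basic open sets are
\[
B(x,\eta,\beta,F)=\bigl(x\times(\eta,\beta]\bigr)\cup\bigl(T(x,\beta)\sm(T(x,\eta)\cup F)\bigr),
\]
where $x\in\K$, $-1\le\eta<\beta<\w_2$, and $F\subset D$ is finite.
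\smallskip

By (1) and (2), the intersection of $B(x,\eta,\beta,F)$ and $B(y,\eta',\beta',F')$ is a finite subset of $D$ if their parts in $R$ are disjoint. Otherwise it differs by a finite subset of $D$ from
\[
B(x\cap y,\max\{\eta,\eta'\},\min\{\beta,\beta'\},\emptyset).
\]
So we have a base for a Hausdorff topology, in which $R$ is closed and has its product topology. In particular, $R$ is $\w$-bounded. Clearly $|X|=\A_2$.
\medskip

\noindent{\it Step 4. $X$ is locally compact.} The open sets
\[
M(x,\beta)=(x\times[0,\beta])\cup T(x,\beta)
\]
cover $R$, and we show that each is compact. Since $x\times[0,\beta]$ is compact, it is enough to show that if finitely many sets $B(x_i,\eta_i,\beta_i,F_i)$ cover $x\times[0,\beta]$, then they cover almost all of $T(x,\beta)$.
\smallskip

Suppose that they all miss an infinite set $A\subset T(x,\beta)$. Let $\Phi$ be the finite set consisting of $\beta$ and all the $\eta_i$ and $\beta_i$. Shrink $A$ so that, for each $\xi\in\Phi$, it is either contained in or disjoint from $T(x,\xi)$. Since $x$ is compact and metrizable, we can also arrange that $A$ converges in $S$ to a point $s\in x$.
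\smallskip

Let $\xi$ be the least member of $\Phi$ with $A\subset T(x,\xi)$. Then $0\le\xi\le\beta$, so $(s,\xi)\in x_i\times(\eta_i,\beta_i]$ for some $i$. We have $A\subset^*x_i$ by convergence, $A\cap T(x,\eta_i)=\emptyset$ by the minimality of $\xi$, and $A\subset^*T(x,\beta_i)$ by (2). By (1), it follows that $A\subset^*T(x_i,\beta_i)\sm T(x_i,\eta_i)$, a contradiction.
\medskip

\noindent{\it Step 5. $X$ is $\w_1$-compact.} An uncountable closed discrete set would meet $R$ in a finite set, so it would contain $\A_1$ points of $D$. These lie below some $\beta<\w_2$, and hence some $K(\beta,n)$ contains a countably infinite set $A$ of them. Choose $x\in\K$ with $A\subset x$. By (3), $A$ is almost contained in the compact set $M(x,\beta)$, which is impossible.
\medskip

\noindent{\it Step 6. $X$ is not $\sigma$-countably compact.} Let $X=\bigcup_nY_n$. For each $\gamma\in\Sigma$, choose $n_\gamma$ and a countably infinite set $A_\gamma\subset C_\gamma\cap Y_{n_\gamma}$, where $C_\gamma$ is regarded as a subset of $D$. Then $\sup A_\gamma<\gamma$. By the pressing down lemma, there are $n$ and $\theta<\w_2$ such that $n_\gamma=n$ and $A_\gamma\subset\theta$ for $\A_2$ many $\gamma$.
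\smallskip

Since $|\theta|\le\A_1$, there is a family of at most $\A_1$ members of $\K$ such that each countable subset of $\theta$ lies in one of them. So a single $x\in\K$ contains $A_\gamma$ for $\A_2$ many of these $\gamma$. Regard $x$ as a subset of $D$, and put
\[
Z_\beta=(Y_n\cap x)\sm T(x,\beta)\qquad(\beta<\w_2).
\]
By (4), $Z_\beta$ almost contains one of the sets $A_\gamma$ with $\gamma>\beta$, so it is infinite. By (2), the $Z_\beta$ form a $\subset^*$-decreasing sequence of subsets of the countable set $x$.
\smallskip

As there is no maximal tower of length $\w_2$, some infinite $A\subset Y_n\cap x$ meets every $T(x,\beta)$ in a finite set. By (1), $A$ meets every $M(y,\beta)$ in a finite set. Thus $A$ is closed and discrete in $X$, and $Y_n$ is not countably compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{card}$(i)$ and $(iii)$]
By the remark ending Section 2, we may assume that $\bb>\A_2$. In case $(i)$, $\mathrm{MA}(\A_1)$ then holds and $\mathfrak t=\cc>\A_2$, so there is no maximal tower of length $\w_2$. In case $(iii)$ this last fact is assumed. In both cases Lemma \ref{H} gives (H), and Theorem \ref{main} applies.
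\end{proof}

\section{The least weight and the least cardinality}

A second countable, locally compact space is $\sigma$-compact. So by Theorem \ref{weight}, the least weight of an exotic space is always $\A_1$ or $\A_2$. The first value occurs if $\bb=\A_1$, and the second under the hypotheses of Theorem \ref{nz}. For cardinality we have the following.

\begin{cor}
Assume $\mathrm{PID}_{\A_1}$. Then an exotic space of cardinality $\A_1$ exists if and only if $\bb=\A_1$. If, in addition, there is no maximal tower of length $\w_2$, then the least cardinality of an exotic space is $\min\{\bb,\A_2\}$.
\end{cor}

\begin{proof}
Combine Example \ref{nyikos}, Theorem \ref{one} with the remark after its proof, and Theorem \ref{card}$(iii)$.
\end{proof}

The full PID implies $\bb\le\A_2$, by a theorem of Todor\v{c}evi\'c (see \cite[Section 5]{NZ}). So under PID the least cardinality is exactly $\bb$, with no assumption on towers or on $\sss$.

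\begin{cor}
Suppose that no exotic space has cardinality $\A_2$. Then $\bb>\A_2$, Martin's Axiom fails, and $\w_2$ is weakly compact in $L$. Moreover, there is either a maximal tower of length $\w_2$ or an exotic space of weight $\A_1$.
\end{cor}

\begin{proof}
If $\square(\w_2)$ fails, then $\w_2$ is weakly compact in $L$ \cite{T1}. Everything else follows from Example \ref{nyikos} and Theorem \ref{card}.
\end{proof}

We do not know whether the hypothesis of this corollary is consistent, so Problem 2 of \cite{NZ} remains open in ZFC. The proof of Theorem \ref{main} uses (H) only to choose the sets $C_\gamma$, and uses the assumption on towers only in its last paragraph. This suggests the first of the following questions.
\medskip

\noindent{\bf Problem 1.} {\it Can the assumption on towers be dropped from Theorem \ref{main}?}
\medskip

\noindent{\bf Problem 2.} {\it Does ZFC give a normal exotic space of weight $\A_2$? Does MA give a normal one of cardinality $\A_2$?}
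\medskip

\noindent{\bf Problem 3.} {\it Do PID and $\bb>\A_1$ already exclude all exotic spaces of weight $\A_1$?}

\end{document}
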